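# Visibility representations of outer-1-plane graphs: tight bounds below n^{3/2}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl, Liotta, Lynch and Montecchiani proved that every n-vertex outer-1-plane graph has an embedding-preserving rectangle visibility representation of area O(n^{1.5}). They obtained O(n^{1.48}) with L-shaped vertices or one bend per edge. We strengthen the first bound to O(nk log n / log k) for graphs of h-index at most k, and prove it tight for all 3 ≤ k ≤ √n. The h-index is always O(√n). We reduce the second bound to the optimal O(n log n).

## 1. Introduction

An *outer-1-plane graph* is a simple graph with a fixed embedding in which all vertices lie on the outer face, each edge is crossed at most once, and adjacent edges do not cross. It is *plane-maximal* if no uncrossed edge can be added.

A *rectangle visibility representation* (RVR) draws the vertices as disjoint axis-parallel rectangles, possibly degenerate. Each edge is a horizontal or vertical segment that meets only its two end rectangles. A *bar* is a horizontal segment. Drawings lie on the integer grid. Height and width count rows and columns, and the area is their product.

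### Previous results

The main theorem of Biedl, Liotta, Lynch and Montecchiani [1] gives embedding-preserving RVRs of area O(n^{1.5}), which is optimal as a function of n alone. The table lists the best earlier area bounds known to me. Every entry concerns embedding-preserving drawings.

| Model | Previous | This paper |
|---|---|---|
| RVR, h-index at most k | O(n^{1.5}) [1] | Θ(nk log n / log k) |
| Visibility with L-shaped vertices | O(n^{1.48}) [1] | Θ(n log n) |
| Orthogonal box-drawing, one bend per edge | O(n^{1.48}) [1] | Θ(n log n) |
| Bar-1-visibility | open in [1] | Θ(n log n) |
| RVR of an outerplane graph | O(n^{1+ε}), from [3, 4] | Θ(n log n) |

Area O(n log n) was known with two bends per edge [2]. It is asserted without proof in [1] for vertices with four reflex corners. For bounded degree, the RVR construction of [1] yields O(n^{1.48}).

### New results

The *h-index* of a graph is the largest h such that h vertices have degree at least h. At most h vertices have degree greater than h. The h-index is at most the maximum degree. Outer-1-plane graphs have fewer than 3n edges, so their h-index is at most √(6n).

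**Theorem 1.**

(a) For 3 ≤ k ≤ n, every n-vertex outer-1-plane graph of h-index at most k has an embedding-preserving RVR of width O(n) and height O(k log n / log k).

(b) For 3 ≤ k ≤ √n, some such graph requires area Ω(nk log n / log k). Some n-vertex outer-1-plane graph of maximum degree at most k requires height and width Ω(k log n / log k).

Part (a) contains the main theorem of [1] and is asymptotically stronger whenever the h-index is o(√n). For bounded degree it gives area O(n log n).

**Theorem 2.** Every n-vertex outer-1-plane graph G has embedding-preserving drawings of width O(n) and height O(log n) of each of the following kinds:

(a) a visibility representation whose vertices are rectangles or L-shapes;

(b) an orthogonal drawing whose vertices are bars and whose edges have at most one bend;

(c) a bar-1-visibility representation;

(d) if G has no crossings, an RVR with only bars and vertical edges.

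The height is also O(pw(G⁺)), where pw denotes pathwidth and G⁺ is any plane-maximal graph obtained from G by adding uncrossed edges. In each model, area O(n log n) is worst-case optimal. For every plane-maximal G, the height is optimal up to a constant factor.

In (c), vertices are bars and edges are vertical. Each edge passes through at most one bar, and each bar is passed through by at most one edge. As in [1], preserving the embedding here means preserving the cyclic order of edges at each vertex.

Theorem 2 answers the three itemized open problems of [1] for embedding-preserving drawings. That paper also has an O(n^{1.48}) bound for RVRs that may change the embedding. I do not improve the worst case of that bound.

### Facts and ideas used

- **(F1)** In all the models above, the height and width are Ω(pw(G)), and the larger of them is Ω(maximum degree) [1, §6.2 and Observation 2].
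- **(F2)** A rooted tree T has Strahler number at most 2pw(T)+1 [8].
- **(F3)** The weak dual of a 2-connected outerplane graph has pathwidth at most that of the graph [9].

A complete binary tree has logarithmic pathwidth. Attaching linearly many leaves to one of its vertices and applying (F1) gives the area lower bound in Theorem 2. The lower bound on the height is (F1) itself.

Letting a path zigzag, so that the parts hanging on its two sides share rows, is an idea from tree drawing [5, 6]. Our hooks and gates resemble the drawing types of [2]. Staircases, waiting for a low-degree vertex, and the chain of kites in Section 4 come from [1]. The new ingredients are the turning constructions, the simultaneous routing of many paths, and the recursive amplification of the lower bound.

## 2. Tools

### 2.1 Cells and fans

Assume n ≥ 3. A *kite* is a quadrilateral together with its two crossing diagonals.

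**Lemma 3.** By adding uncrossed edges, an outer-1-plane graph can be made into a convex polygon dissected into triangles and kites. A vertex of degree d gets degree at most 9d+6.

*Proof.* Join the vertices to infinity by disjoint arcs in the outer face, and remove a thin neighbourhood of these arcs. The drawing now lies in a disc with all vertices on the boundary. Two edges cross exactly when their ends alternate, so we may draw the edges as chords of a convex polygon.

Add the sides of the polygon and the four sides around each crossing. The latter are uncrossed, since a chord crossing one of them would cross one of the two diagonals. Degrees are now at most 3d+2. Triangulate each remaining face in zigzag fashion, which adds at most two edges at each corner. ∎

We draw such a dissected polygon and delete the added edges at the end. Its triangles and kites are *cells*, and its uncrossed edges form the *skeleton*. The cells form a tree, which we root at a side of the polygon, the *root edge*. For a skeleton edge e, let |e| be the number of cells *beyond* e, that is, on the side away from the root. All cells are beyond the root edge.

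Let e = st with |e| > 0. The *s-fan of e* consists of the cells beyond e that contain s. Their other vertices form a path t = u_0, u_1, …, u_m, called the *rim*. The edges su_i are *spokes*.

Each cell of the fan is a triangle s u_i u_{i+1} or a kite s u_{i−1} u_i u_{i+1}. In the second case u_i is *skipped*, and the *skip edge* u_{i−1}u_{i+1} crosses the spoke su_i. Rim vertices that are not skipped are *joints*. Both ends of the rim are joints, and no two skipped vertices are consecutive. The spoke su_m is a side of the polygon.

### 2.2 Hooks and the plain step

Rows are numbered from top to bottom. We use real x-coordinates, and only their order matters, so we may rescale them locally at will. At the end we replace them by their ranks, which gives width O(n). Every definition and construction below includes its mirror images.

We add cells starting from the root edge and maintain this invariant:

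> The drawn skeleton is crossing-free. Each drawn cell is a bounded face of it and contains nothing except its own diagonals.

The outerplane embedding of the skeleton is unique up to reflection. So the final drawing, reflected if necessary, preserves the embedding.

A drawn skeleton edge e is *pending* if |e| > 0 and no cell beyond e has been drawn. For every pending edge we reserve a rectangular *pocket* in the outer face. Pockets have disjoint interiors.

A *downward hook* for e = st is a pocket [x_1,x_2] × [y_s,y] that meets the drawing in exactly three pieces:

- its top side, which is part of the bar s;
- the edge e = {x_1} × [y_s,y_t];
- an end [x_1,x_0] × {y_t} of the bar t, where x_1 < x_0 < x_2.

We call s the *cover* and t the *tip*. The *depth* is y − y_t. This is a *left hook*, because the tip enters from the left. Its left-right mirror image is a *right hook*. Initially we draw the root edge on two rows and give it a hook of the depth we need.

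**Plain step.** This step draws the fan of the cover inside a hook. Rescale so that x_1 = 0, x_0 = 5 and x_2 = 10m+10.

1. Put the joints in rows y_t and y_t+1, starting with u_0 = t. Change rows across a triangle and keep the row across a kite. Put skipped vertices in row y_t+2.
2. Draw su_i vertically at x = 10i, and u_i u_{i+1} vertically at x = 10i+5.
3. At each rim edge, let the higher bar end exactly at the edge and the lower bar overhang it by 2. Let u_m end at 10m+5.
4. Draw each skip edge horizontally between the ends of its bars. It crosses only the intended spoke.

Here is a kite followed by a triangle.

```
s  ==================================
   |        |        |        |
u0 =====----+----===u2====    |
       |    |    |       |    |
       |    |    |     ============ u3
  u1 ===============
```

The rim edge u_i u_{i+1} gets a downward hook under its higher bar. The hook spans [10i+2,10i+5] or [10i+5,10i+8] and reaches the bottom of the old hook.

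Since u_1 is lower than t, the step has the following property.

**(P)** The tip of every new hook is a new vertex, at most two rows below t. The old cover lies on no rim edge. Hence, in a sequence of nested hooks produced by plain steps, a vertex is an end of at most two of the edges, and these are consecutive.

### 2.3 Rounds

Both upper bounds use the following scheme. Take a downward hook for e of depth H = M + 2(A+B), and number the rows below its tip 1, …, H. The first A+B rows form the *top zone*, the next M the *middle*, and the rest the *bottom zone*. In each zone, the A rows farthest from the middle are *outer* and the others are *inner*.

Some skeleton edges f with |f| > 0, including e, will be called *heavy*, and the others *light*. All edges beyond a light edge will be light. Our goal is to draw cells until every pending edge is light and has a pocket of depth at least M.

Light downward hooks will have their tips in the top zone, and we cut them off at the last middle row. Light upward hooks will have their tips in the bottom zone, and we cut them off at the first middle row. Both kinds then have depth at least M.

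A *downward round* starts in this state, which holds initially:

**(R)** Every heavy pending edge has a downward hook that reaches row H and has its tip in a row at most A. From the leftmost of these hooks rightwards, the bottom zone is otherwise unused.

We work inside each heavy hook, beginning with a plain step. We will arrange that every heavy edge left pending belongs to a *flight*. A flight is a sequence of bars w_0, …, w_ℓ in consecutive outer rows of the bottom zone, going upwards, with two properties:

- Each w_{i−1}w_i is a skeleton edge with its drawn cell on the left and the outer face on the right.
- Apart from these edges, nothing obstructs extending the bars to the right.

Different flights use disjoint sets of rows.

To *close the round*, extend all flight bars to the right, past everything drawn or reserved in rows 1, …, H. Extend lower bars farther than higher ones. Move each edge w_{i−1}w_i to just left of the new right end of w_i. This only adds an empty corridor to the face of its cell.

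The edge w_{i−1}w_i now has an upward hook with tip w_i that can reach row 1. The heavy hooks therefore satisfy (R) with top and bottom exchanged. The next round is the top-bottom mirror image of this one, and it again moves to the right.

There is always room. After the first plain step, everything in rows 1, …, H has positive distance from the right side of the original hook, and we keep it so. Each round draws a cell, so the process ends. All rounds use the same H rows.

## 3. Rectangles: proof of Theorem 1(a)

Let K = 9k+6. After applying Lemma 3, at most K vertices have degree greater than K.

**Proposition 4.** If |e| < K^i, then all cells beyond e can be drawn as an RVR inside a hook for e of depth 36Ki.

Applied to the root edge, this gives height at most 36K⌈log_K n⌉ + 2, which proves Theorem 1(a).

We use induction on i. The case i = 0 is empty. Call f heavy if |f| > |e|/K, and put

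A = 3K, B = 15K, M = 36K(i−1).

The light edges are finished by induction, so it suffices to describe one downward round. Note that at most K heavy edges can have pairwise disjoint sets of cells beyond them.

### 3.1 Staircases

Let z be a rectangle. Let w_0, …, w_m be consecutive rim vertices of a z-fan, in either direction, with w_0 and w_m joints. Suppose that the bar w_0 and the edge zw_0 are drawn. Suppose also that an empty vertical strip runs from w_0 along a side of z.

Choose coordinates so that this side is x = 0 and w_0 contains [1,4m+1]. Choose any m rows along the side, ordered away from w_0. For 1 ≤ j ≤ m, do the following.

- Draw w_j in the j-th row. It starts at x = 1 if it is a joint and at x = 2 otherwise. It ends at 4(m−j)+4.
- Draw zw_j horizontally.
- Draw w_{j−1}w_j vertically at x = 4(m−j)+3.

Draw the skip edges vertically at x = 1. Each crosses only the intended spoke.

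The edge w_{j−1}w_j has a hook spanning [4(m−j)+3, 4(m−j)+5], pointing away from w_0. We call this drawing a *staircase with base w_0*. It can be made arbitrarily thin, and its hooks have positive distance from z.

### 3.2 Where to turn

Take an edge that is heavy and pending at the start of the round. Consider the tree of heavy edges that repeated plain steps would produce from it. The children of an edge are the heavy rim edges of its fan. This tree has at most K leaves.

Call a node e_0 *good* if it starts a downward path e_0, e_1, e_2, e_3, e_4 such that

- each of e_0, …, e_3 has exactly one child, and
- both ends of e_2 have degree at most K.

On a root-to-leaf path, at most K nodes fail to have exactly one child. Each of them prevents at most four nodes from being good. By (P), at most 2K nodes on the path have an end of degree greater than K. Each of these prevents at most one further node from being good. So at most 6K nodes on the path are not good.

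Perform plain steps, stopping on each branch at its first good node. This leaves at most K heavy hooks, with disjoint x-ranges. Assign three consecutive outer bottom rows to each of them, giving **lower rows to hooks farther left**.

### 3.3 The turn

We now work inside the hook of a good node e_0.

**Step 1: two tall rectangles.** Perform the plain steps at e_0 and e_1. All plain steps of this round stay in rows at most A+12K+4. Write e_2 = ab, with a on the left. By (P), both a and b were created by these last two steps.

Apart from ab, each of a and b has at most one rim edge on the current outer face, and that edge is light. Discard the hooks of these at most three edges. The only objects still below a or b are overhanging ends of bars at these edges.

Whenever one of these edges vw has its higher end v in {a,b}, cut w back so that it stops just outside the x-range of v. Now extend a and b downwards into rectangles that reach the bottom zone, and redraw each such edge vw horizontally in the row of w. Step 3 fixes the bottom rows of a and b. Call the left side of a and the right side of b their *exposed sides*.

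**Step 2: the light edges at a and b.** Suppose vw is pending, with v in {a,b} and w outside {a,b}. Draw the v-fan of vw as a staircase with base w, descending along the exposed side of v. Since deg v ≤ K, the last K rows of the top zone suffice. These lie below row A+12K+4. All the new hooks are light and point downwards.

After this step, a thin strip along each exposed side is still unused throughout the middle and the bottom zone.

**Step 3: the cells beyond ab that contain a or b.** Let f = e_3 if e_3 has no end in {a,b}. Otherwise the cover of e_3 is the tip of e_2, and we let f = e_4. In both cases f avoids a and b and is a rim edge of the a-fan or the b-fan of e_2. Once both fans are drawn, f is the only heavy pending edge beyond e_0.

Let C be the cell of these fans that has f as a side. If C contains a, put z = a and z′ = b. Otherwise put z = b and z′ = a. Let z′ = w_0, …, w_m be the rim of the z-fan of e_2, so that f = w_j w_{j+1} with j ≥ 1. Choose a joint w_p as follows.

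- If z = a, take the first joint with p ≥ j+1.
- If z = b, take the last joint with p ≤ j. Here p ≥ 1, because C does not contain a = w_0.

The vertex w_p splits the rim into two halves. Counting from w_p, the edge f is the first or second edge of its half.

Draw w_p as a bar in the lowest of the three assigned rows, passing under both a and b. End z one row above it, and draw zw_p vertically. Draw the two halves as ascending staircases with base w_p. The half containing f goes on the **right** of z, and the other half goes on the left. By the choice of p, the half ending at z′ is on the side of z where z′ lies.

The bars from w_p up to and including both ends of f go in the assigned outer rows. There are at most three of them, and z′ is not among them. The other rim vertices go in the lowest K inner rows of the bottom zone.

In the staircase that ends at z′, the bottom side of the rectangle z′ serves as the last bar. That is, we scale the staircase so that z′ has x-range [1,4], and we end z′ in the row chosen for that bar. We omit the spoke zz′, which is already drawn higher up. The empty gap between a and b becomes part of the cell beyond ab.

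Finally, if w_0w_1 is pending, draw its z′-fan as a staircase with base w_1. It ascends along the exposed side of z′ and uses the next K inner rows.

Make the parts of these staircases that project past the exposed sides thin enough to fit in the two unused strips. Their upward hooks then cross the whole middle without meeting any other pocket.

The bars in the assigned outer rows form a flight containing f. Indeed, the other bars of their staircase, and z′, lie above them, and every turn farther to the right stays in higher rows. We can therefore close the round. This proves Proposition 4. ∎

## 4. The lower bound: proof of Theorem 1(b)

For a connected outer-1-plane graph X, let H(X) be the least height of an RVR with the prescribed crossing pairs and, up to reflection, the prescribed cyclic orders. This is a lower bound on both the height and the width of every embedding-preserving RVR.

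Fix d ≥ 1 and put q = 6d+1. Build a graph F(X) as follows. Take three paths v_0, v_1, …, v_{2d} that share only v_0. Put a kite on each side of every path edge.

The five edges at v_i in the two kites on v_i v_{i+1} form a *forward bundle*. Those in the two kites on v_{i−1}v_i form a *backward bundle*. At each v_i with i < 2d, insert q *pendant edges* in every gap between cyclically consecutive bundles. Each pendant edge leads to a minimum-degree vertex of its own copy of X.

The graph F(X) is connected and outer-1-plane. It has at most 30d+1+12dq|V(X)| ≤ 115d²|V(X)| vertices. Each v_i has degree at most 15+3q ≤ 36d.

**Lemma 5.** H(F(X)) ≥ H(X)+d.

*Proof.* Suppose F(X) is drawn in rows 1, …, H with H < H(X)+d. Call the first d rows and the last d rows the *margins*, and the remaining rows the *core*. Every copy of X has height greater than H−d, so it meets both margins.

*Claim: at most 4d pendant edges attach to any v_i in core rows.*

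We may assume that v_i meets the core. Let Z be the part of its rectangle in the core, and consider the copies of X attached to Z.

Each such copy contains a simple curve along grid lines from row d to row H−d+1, with its interior strictly between these rows. Extend the curve by a vertical ray upwards from its top end and another downwards from its bottom end. The extended curves are pairwise disjoint and avoid Z. Each separates the plane into a left and a right part.

Among those to the right of Z, let γ be the nearest. Consider any other copy whose curve lies to the right of Z. Together with its pendant edge, it connects Z to the far side of γ. It cannot meet the copy that defines γ, so it meets one of the two rays of γ. It does so in a grid point of a margin. The copy defining γ also contains such a point.

There are only 2d such grid points, and different copies, with their pendant edges, use different ones. So at most 2d curves lie to the right of Z. The same holds on the left, which proves the claim.

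Horizontal edges on one side of a rectangle use distinct rows. By the claim, a vertical side of v_i carries at most 6d < q pendant edges. Here we regard rectangles as slightly thickened, so that each edge attaches to a definite side.

Each bundle at v_0 occupies an arc of the boundary of v_0. A vertical side meets at most one of these arcs, since otherwise it would carry a whole group of q pendant edges. So one of the three arcs lies within a horizontal side, say the bottom. We follow the corresponding path.

Suppose the arc of the forward bundle at v_{i−1} lies in its bottom side. Then v_i is strictly below v_{i−1}. The two kite diagonals at v_{i−1} are vertical, one on each side of the path edge. The two diagonals at v_i that cross them must be horizontal. One attaches to the left side of v_i and the other to its right side.

If i < 2d, each of these two diagonals is separated from the forward bundle of v_i by q pendant edges, and these do not fit on a vertical side. So the arc of the forward bundle at v_i again lies in the bottom side.

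By induction, each of v_1, …, v_{2d} is strictly below its predecessor. Hence v_d lies entirely in the core. It has 2q > 4d pendant edges, contradicting the claim. ∎

Suppose 50 ≤ k ≤ √n, and put d = ⌊k/50⌋. Then 115d² ≤ n/2. Let i be the largest integer with (115d²)^i ≤ n/2. We have i ≥ 1 and i = Ω(log n / log k).

Apply F to a single vertex i times. The result has at most n/2 vertices and maximum degree at most 36d < k. By Lemma 5, it requires height and width at least id = Ω(k log n / log k). For 3 ≤ k < 50, use instead a complete binary tree with Θ(n) and at most n/2 vertices, and apply (F1).

Padding to n vertices with a path, attached at a vertex of minimum degree, gives the statement about maximum degree.

For the area, pad instead with at least n/2 leaves at a single vertex. Only this vertex can have degree above k, so the h-index is at most k. By (F1), one dimension is now Ω(n). The area is therefore Ω(nk log n / log k). ∎

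## 5. Logarithmic height: proof of Theorem 2

We construct one drawing and derive all four kinds from it. Every vertex is a bar with at most one *leg*. A leg is an initial piece of a vertical edge at an end of the bar, reassigned to the vertex. Skeleton edges are vertical. Each kite has one vertical and one horizontal diagonal. At least one end of the horizontal diagonal lies on a bar, and the other may lie on a leg.

### 5.1 Gates

A *gate* for st is a second kind of pocket. Its horizontal sides lie in the bars s and t, one vertical side is the edge st, and it is otherwise empty. One of s and t is the *owner*. The owner's bar ends at the edge st and has no leg yet. The *depth* is the number of rows strictly between s and t.

**Gate step.** This step draws the first cell beyond st. Suppose the owner s is on top, the gate spans [0,10], and st is at x = 0. We may place the new bars either next to t or next to s.

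If the cell is a triangle stw, draw w as [1,8] in the row next to the chosen vertex. Join w to that vertex at x = 7, with a hook spanning [7,9]. Join w to the other vertex at x = 1, with a gate spanning [1,3] and owned by w.

If the cell is a kite with cyclic order s, t, u, v, use the two rows next to the chosen vertex, with v above u, as follows.

| Choice | Bars | Edges with hooks | Edge with a gate |
|---|---|---|---|
| next to t | u = [2,8], v = [1,5] | tu at x = 7, uv at x = 4 | vs at x = 1, owner v |
| next to s | v = [1,8], u = [2,5] | sv at x = 7, vu at x = 4 | ut at x = 2, owner u |

The hooks span [7,9] and [4,6] and point away from the chosen vertex. The gate extends to x = 3. Draw the diagonal tv vertically at x = 1. Give s a leg along x = 0 down to the row of u, and draw su horizontally from that leg.

The depth decreases by at most 2. By making the appropriate choice, we can give a hook to any one prescribed new side of the cell.

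### 5.2 Drops

In this section we append a dummy triangle to the last spoke of every fan we use, and delete it at the end. A rim vertex is *free* if it is not an end of a skip edge. Skipped vertices and the dummy vertex are free. Among any three consecutive rim vertices one is free: if none is skipped, the middle one is free.

A *drop* is a modified plain step in a downward hook that reaches the bottom zone. Label the rim v_0, …, v_m **from left to right**, with the spoke of v_i at x = 10i. Let v_p, …, v_q be an interval of the rim such that

- it does not contain the tip,
- v_p is free, and
- v_{p+1}, …, v_{q−1} are joints.

Modify the plain step as follows.

1. Move v_p, …, v_q to consecutive outer bottom rows, with v_p in row H, and prolong their spokes. Start v_p at x = 10p−8 and each other moved v_i at x = 10i. Let these bars run to the right of x = 10q+8, and put the rim edges between them there. They form a flight.
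2. If v_{p−1} exists, end it at x = 10p−5 and draw v_{p−1}v_p there. This edge gets a gate spanning [10p−8,10p−5], owned by v_{p−1}.
3. If v_{q+1} exists, start it at x = 10q+5 and draw v_q v_{q+1} there. This edge gets a gate spanning [10q+5,10q+8], owned by v_{q+1}.
4. Keep every skip edge in its original row. If one of its ends v_i has moved, prolong it to x = 10i. Make the part of the spoke below that row a leg of v_i.

In item 4 we have i > p, because v_p is free. So the leg is at the left end of its bar. No skip edge has two moved ends, because v_{p+1}, …, v_{q−1} are joints.

Skip edges are prolonged only through space vacated by moved bars. Each prolonged spoke passes to the left of all higher flight bars. Thus no new crossing appears. The hooks of the remaining rim edges are unaffected, and both gates span the whole middle.

### 5.3 The recursion

Let r(e) be the Strahler number of the tree of cells beyond e, ignoring dummy cells. It is 0 for the empty tree and 1 for a single node. Otherwise it is the largest value among the subtrees of the root's children, increased by one if that value occurs at least twice. In particular, r(e) ≤ log₂(|e|+1).

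**Proposition 6.** All cells beyond e can be drawn in a hook or gate for e of depth 30r(e). No end of e receives a leg, except possibly the owner of a gate.

*Proof.* We use induction on r = r(e). The case r = 0 is empty. Call f heavy if r(f) = r. Two heavy edges cannot have disjoint sets of cells beyond them, so at most one heavy edge is pending at any time.

If e has a gate, perform a gate step that gives a hook to the heavy new side, if there is one. The light sides are handled by induction. It remains to treat a hook of depth 30r−2. We use rounds with

A = 6, B = 8, M = 30(r−1).

It suffices to describe one downward round, since the light pockets are finished by induction.

Let e_1, e_2, e_3, e_4 be the successive heavy edges that plain steps would produce from the current heavy hook. If one of them does not exist, at most four plain steps leave only light edges, and we are done.

Otherwise, for i ≤ 3, write the rim edge e_{i+1} of the fan of e_i as ab, with a on the left. Call e_i *ready* if b is not its tip and some free rim vertex other than the tip lies at a or to the left of a.

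**Case 1: some e_i with 1 ≤ i ≤ 3 is ready.** Perform plain steps until e_i is pending. Let v_p be the nearest free vertex at or to the left of a. Drop the interval from v_p to b. It has at most four vertices, and its interior vertices are joints because they are not free. The heavy edge ab now belongs to a flight.

**Case 2: none of e_1, e_2, e_3 is ready.** We first list how a hook can fail to be ready. Number its rim u_0, u_1, … from the tip.

- For a right hook, the dummy vertex is free and leftmost. So b must be the tip, and the heavy rim edge is u_0u_1. Its right end is higher, so the next hook is a left hook.
- For a left hook, let the heavy rim edge be u_j u_{j+1}. None of u_1, …, u_j is free. If u_1 and u_2 are both joints then u_1 is free, so j ≤ 1. If j = 1, the first cell is a triangle and the second is a kite. For both values of j the left end u_j is higher, so the next hook is a right hook.

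The orientations therefore alternate. For some i in {1,2}, the edge e_i has a right hook and e_{i+1} would get a left hook. Let t be the tip of e_i, so that e_{i+1} = at. Apply the second item above to the t-fan of at. Its heavy rim edge is either the side at a of the first cell, or the first rim edge of a kite that follows an initial triangle.

Perform plain steps until e_i is pending. Drop the interval that ends at a and starts at the nearest free vertex at or to the left of a. It has at most three vertices. The edge at gets a gate that opens to the right, with owner t on top and a at the bottom.

Draw the first cell beyond at by a gate step, with the new bars next to a. If this does not yet draw the heavy rim edge, draw the following kite by a second gate step. Again put the new bars next to the bottom bar.

These steps add at most three bars, in the rows directly above a. Their diagonals and legs are at their left ends. So they continue the flight, which now has at most six bars and contains the heavy pending edge. The remaining gate is light and spans the middle.

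In both cases we used at most four plain steps or drops. The bars they left in the top zone lie in rows at most A+8. We can now close the round.

It remains to check that no vertex gets two legs. A leg goes either to a moved vertex of a drop or to the owner of a gate. Moved vertices never become owners. A vertex becomes an owner either in the step that creates it or as the tip in a drop. In the latter case it was created by the immediately preceding plain step, which creates neither legs nor owners. So each vertex gets at most one leg, and the ends of the original hook get none. Closing a round extends only right ends of flight bars, whose legs are at their left ends. ∎

Applied to the root edge, Proposition 6 gives height at most 30r+2. This is O(log n), and it is O(pw(G⁺)) by (F2) and (F3).

### 5.4 The four models

**(a)** Thicken the bars and legs slightly, and refine the grid by a constant factor. Each vertex becomes a rectangle or an L-shape.

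**(b)** Return each leg to the vertical edge it came from. If a horizontal diagonal ended on the leg, stop it just short of the leg and bend it to run alongside the leg to the bar. Lengthen the bar slightly if necessary. The diagonal stays in its kite. It gets only one bend, because its other end lies on a bar.

**(d)** Without crossings there are no kites, and hence no legs or horizontal edges.

**(c)** Return the legs to their edges and delete all diagonals. The face of each kite contains a thin vertical strip from its highest bar T to its lowest bar U. For a plain step or a drop, take the strip beside the position of the spoke of U. For a gate step, take it beside the gate edge.

By the coordinates above, the two *middle bars* of the kite can be prolonged horizontally to this strip inside the face. They share a row only if they were joined by a skip edge with neither end moved. Such pairs form paths within each row. Double every row and alternate along these paths, so that the middle bars of every kite lie in different rows.

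A bar is a middle bar of at most two kites, one at each end. The graph that joins the two middle bars of each kite thus has maximum degree two. Orient its paths and cycles. This assigns to every kite one of its middle bars, with no bar assigned twice. (A similar matching argument appears in [7].)

Let P be the bar assigned to a kite, and let Q be its other middle bar.

- Suppose P and Q reach the strip from opposite sides. Extend them until their x-ranges overlap slightly, with P covering most of the strip. Draw PQ in the overlap. Draw TU through P, outside the overlap.
- Suppose they reach it from the same side. Up to reflection, the order from top to bottom is T, P, Q, U, and this is also the cyclic order of the kite. Extend both bars into the strip, with P going farther. Draw TQ through P, and draw PU past the end of Q.

In each kite, one edge passes through the assigned bar and nothing else is crossed. Every diagonal leaves each of its ends inside the angle of its kite, so the cyclic orders are preserved. This completes the proof of Theorem 2. ∎

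## References

1. T. Biedl, G. Liotta, J. Lynch, F. Montecchiani. Optimal-area visibility representations of outer-1-plane graphs. *Graph Drawing 2021*; arXiv:2108.11768.
2. T. Biedl. Drawing outer-1-planar graphs revisited. *J. Graph Algorithms Appl.* 26(1):59–73, 2022.
3. F. Frati, M. Patrignani, V. Roselli. LR-drawings of ordered rooted binary trees and near-linear area drawings of outerplanar graphs. *J. Comput. Syst. Sci.* 107, 2020.
4. T. Biedl. Height-preserving transformations of planar graph drawings. *Graph Drawing 2014*.
5. A. Garg, A. Rusu. Area-efficient order-preserving planar straight-line drawings of ordered trees. *Int. J. Comput. Geom. Appl.* 13, 2003.
6. J. Batzill, T. Biedl. Order-preserving drawings of trees with approximately optimal height (and small width). *J. Graph Algorithms Appl.* 24(1):1–19, 2020.
7. F. J. Brandenburg. 1-visibility representations of 1-planar graphs. *J. Graph Algorithms Appl.* 18(3):421–438, 2014.
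8. T. Biedl. Horton–Strahler number, rooted pathwidth and upward drawings of trees. *Inf. Process. Lett.* 175, 2022. See also: Ideal drawings of rooted trees with approximately optimal width, *J. Graph Algorithms Appl.* 21(4):631–648, 2017.
9. H. L. Bodlaender, F. V. Fomin. Approximation of pathwidth of outerplanar graphs. *J. Algorithms* 43, 2002.
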